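# Fractal Hydrodynamic Modes in Systems with Many Degrees of Freedom

Claude

*Autonomous unpublished manuscript*

**Abstract.** For chaotic systems with two degrees of freedom, Gaspard, Claus, Gilbert and Dorfman related the diffusion coefficient to the Lyapunov exponent and to the Hausdorff dimension of the hydrodynamic modes. We prove such a relation for any number of degrees of freedom. For a class of volume-preserving Anosov flows, the cumulative function of a long-wavelength mode exists along almost every line of initial conditions and draws a curve of dimension $1+\mathbf k\cdot\mathcal D\mathbf k/\lambda_1+O(\mathbf k^4)$, where $\lambda_1$ is the largest Lyapunov exponent. The class includes free motion on periodic manifolds of any dimension, for an open and dense set of strictly quarter-pinched metrics of negative curvature. A product of cat maps shows that our nondegeneracy hypothesis cannot be dropped.

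---

Several exact relations connect transport coefficients with the instability of microscopic trajectories. The earliest involve the fractal repellers of open systems [1] or the attractors of thermostatted ones [2]. In a closed system relaxing to equilibrium, the fractal is found instead in the hydrodynamic modes. Gilbert, Dorfman and Gaspard computed their dimension for multibaker maps [3]. Gaspard, Claus, Gilbert and Dorfman [4] then argued that, with two degrees of freedom, the dimension solves $P(D_{\rm H})=D_{\rm H}\,{\rm Re}\,s_{\mathbf k}$, where $P$ is the topological pressure and $s_{\mathbf k}$ the relaxation rate. They deduced that $D_{\rm H}=1+\mathcal D\mathbf k^2/\lambda+O(\mathbf k^4)$. Their covering argument bounds the dimension only from above, and it requires a single unstable direction. To our knowledge, no version with several unstable directions has been established since (see the reviews [5]).

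This Letter proves the long-wavelength relation for any number of degrees of freedom. There are two obstacles. A line has measure zero in an unstable manifold of dimension two or more, so Sinai–Ruelle–Bowen averaging does not apply to it, and even the existence of the cumulative function is in question. Moreover, the curve may cross itself, so a lower bound on its dimension needs a separate argument. For the first obstacle we adapt Kaufman's Fourier method for projections [6], in the spirit of the use of projection theorems in self-affine geometry [7]. For the second we show that overlaps can occur only at an exponentially small fraction of the scales. Our two preliminary estimates, Eqs. (8) and (11), are variants of known results on matrix products [8–10], which we prove in the form needed here.

Let $\phi_t$ be a smooth mixing Anosov flow on a compact manifold $M$, such as the energy shell of one cell of a periodic system. We suppose that it preserves a smooth probability measure $\mu$, with averages $\langle\cdot\rangle$. Write $TM=E^u\oplus E^{cs}$, where $E^{cs}$ is the sum of the stable bundle $E^s$ and the flow direction. Let $A_t(x)$ be the derivative of $\phi_t$ on $E^u_x$, with Lyapunov exponents $\lambda_1\ge\dots\ge\lambda_u>0$.

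The displacement of the tracer is $\mathbf r_t-\mathbf r_0=\int_0^t\mathbf v\circ\phi_\tau\,d\tau$, where $\mathbf v$ is smooth and has zero mean. The mode of wavenumber $\mathbf k$ is the limit of

$$\Psi_t=\exp\left[-s_{\mathbf k}t+i\mathbf k\cdot(\mathbf r_t-\mathbf r_0)\right],\tag{1}$$

where $s_{\mathbf k}$ is the exponential rate of the Van Hove function $\langle e^{i\mathbf k\cdot(\mathbf r_t-\mathbf r_0)}\rangle$. The diffusion tensor $\mathcal D$ appears in the dispersion relation

$$\kappa\equiv-{\rm Re}\,s_{\mathbf k}=\mathbf k\cdot\mathcal D\mathbf k+O(\mathbf k^4).\tag{2}$$

Thus $\kappa\ge0$ and $|\Psi_t|=e^{\kappa t}$. As in Ref. [4], the cumulative function along a line $\gamma:[0,L]\to M$ is

$$F_{\mathbf k}(\theta)=\lim_{t\to\infty}\frac{\int_0^\theta\Psi_t(\gamma(\theta'))\,d\theta'}{\int_0^L\Psi_t(\gamma(\theta'))\,d\theta'},\tag{3}$$

and $D_{\rm H}(\mathbf k)$ is the Hausdorff dimension of its image in $\mathbb C$.

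Our lines are the geodesic segments of any fixed smooth Riemannian metric on $M$, for instance the straight segments of a coordinate chart. "Almost every" refers to the initial point, the direction and the length. A line is *transversal* if it is nowhere tangent to $E^{cs}$. The letters $C,c$ denote positive constants that do not depend on time or on the small vector $\mathbf k$.

We make three assumptions.

**(A)** *The mode is isolated.* As $\mathbf k\to0$, we have $s_{\mathbf k}\to0$ and Eq. (2) holds. For some integer $l$, all small $\mathbf k$ and all $t'\ge t\ge0$,

$$|\langle\varphi\,(\Psi_{t'}-\Psi_t)\rangle|\le Ce^{-ct}\|\varphi\|_{C^l}.\tag{4}$$

**(B)** *The expansion rates are bunched.* At every point and for all $t\ge0$,

$$\|A_t\|\,\|A_t^{-1}\|\,\max\{\|A_t^{-1}\|,\|D\phi_t|_{E^s}\|\}\le Ce^{-ct}.\tag{5}$$

Assumption (B) has two standard consequences. First, $E^{cs}$ is of class $C^{1+\alpha}$ for some $\alpha>0$ [11]. We take $\alpha$ so small that $E^u$ is also $\alpha$-Hölder. There are then $C^{1+\alpha}$ charts $(y,z)$, with $y\in\mathbb R^u$, in which the weak stable leaves are the plaques $y={\rm const}$. We call a covector field along such a leaf *parallel* if it has the form $\xi\cdot dy$ with $\xi$ constant on plaques. This notion is independent of the chart and preserved by the flow.

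Second, points $x,x'$ of one unstable leaf are connected by linear holonomies $H_{x,x'}:E^u_x\to E^u_{x'}$ [12]. They depend continuously on the points and satisfy

$$H_{\phi_tx,\phi_tx'}A_t(x)=A_t(x')H_{x,x'},\qquad H_{x,x'}={\rm id}+O(d(x,x')^\alpha),\tag{6}$$

the second relation holding on local leaves.

We also use the bounded distortion and absolute continuity of the invariant foliations. A *stable disc* is a ball of a fixed small radius in a strong stable leaf. If $\lambda_1$ is simple, its Oseledets line $E_1(x)$ is determined by the past orbit and is carried to $E_1(x')$ by $H_{x,x'}$. It is therefore defined almost everywhere on every stable disc.

**(C)** *The most unstable direction is nondegenerate.* The exponent $\lambda_1$ is simple, and no nonzero parallel covector annihilates $E_1$ on a set of positive volume in a stable disc.

Assumption (C) is automatic for $u=1$. All three assumptions are verified for Hamiltonian examples at the end of this Letter. Our result is the following.

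*Under (A), (B) and (C), for every sufficiently small $\mathbf k$ and almost every transversal line, the limit (3) exists uniformly in $\theta$, and*

$$D_{\rm H}(\mathbf k)=1+\frac{\mathbf k\cdot\mathcal D\mathbf k}{\lambda_1}+O(\mathbf k^4),\tag{7}$$

*with an error bound independent of the line.*

To prepare the proof, we choose the unit of time so large that $f=\phi_1$ preserves the cone $|e^{cs}|\le|e^u|$ and that unit vectors in this cone obey $|Df\,e|\ge2$ and $|Df\,e|^2\ge2\|Df\|$. This is possible by Eq. (5), and it does not affect Eq. (7).

We first show that every covector feels the strongest expansion. Put $B_t(x)=A_t(\phi_{-t}x)$. Let $\xi$ be a parallel covector on a stable disc $W$, of unit norm at the center, and put $\xi_t(x)=\xi(x)\circ B_t(x)$. This defines a parallel covector on $\phi_{-t}W$. We claim that for some $0<a<1$, uniformly in $(W,\xi)$,

$$\int_W\sup_{t\ge0}\left(\frac{\|B_t\|}{|\xi_t|}\right)^a\le C,\tag{8}$$

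where integrals over $W$ use normalized volume. The claim is trivial for $u=1$, so let $u\ge2$.

Let $e_1$ be a unit vector in $E_1$. The volume of $\{x\in W:|\xi(e_1)|<\delta\}$ tends to zero with $\delta$, uniformly in $(W,\xi)$. Otherwise, take a convergent sequence of offending pairs, and slide the discs along unstable leaves and orbits onto the leaf of the limit disc. The Jacobians are bounded, and $E_1$ is carried to $E_1$ by linear maps tending to the identity. The limit covector would then contradict (C).

Next, $n^{-1}\ln\|B_n|_{E_1}\|\to\lambda_1$ and $n^{-1}\ln\|\wedge^2B_n\|\to\lambda_1+\lambda_2$ in $\mu$-measure. By Eq. (6), both logarithms change by $O(1)$ under the same sliding, so both limits hold in measure on $W$, uniformly in $W$. Since $|\xi(e_1)|\,\|B_n|_{E_1}\|\le|\xi_n|\le C\|B_n\|$, and $\|B_n\|$ can be treated in the same way, $n^{-1}\ln|\xi_n|\to\lambda_1$ in measure, uniformly in $(W,\xi)$.

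To obtain exponential rates, let $\Theta_n=\sup_{W,\xi}\int_W|\xi_n|^{-q}$ with $0<q\le1$. Cover $f^{-n}W$ by stable discs with bounded overlap. On each of them, $|\xi_n|$ and the stable Jacobian of $f^n$ vary by bounded factors. Hence $\Theta_{n+m}\le C_0\Theta_n\Theta_m$, with $C_0$ independent of $q$.

Given $\eta>0$, choose $\Lambda$ with $2C_0\le e^{\eta\Lambda}$ and put $q=\Lambda/n$. For $n$ large, bounded convergence gives $\Theta_n\le2e^{-\Lambda\lambda_1}$, so that $C_0\Theta_n\le e^{-q(\lambda_1-\eta)n}$. We fix such an $n$ and iterate. The argument also applies to $\|\wedge^2B_n\|$, which is submultiplicative and varies by a bounded factor on each disc of the covering. Thus, for small $q>0$ and all $m$,

$$\int_W|\xi_m|^{-q}\le Ce^{-q(\lambda_1-\eta)m},\qquad\int_W\|\wedge^2B_m\|^q\le Ce^{q(\lambda_1+\lambda_2+\eta)m}.\tag{9}$$

Take $3\eta<\lambda_1-\lambda_2$ and a second parallel covector $\xi'$. The sine $\omega_m$ of the angle between $\xi_m$ and $\xi'_m$ is at most $C\|\wedge^2B_m\|/(|\xi_m||\xi'_m|)$. Equation (9) and Hölder's inequality give $\int_W\omega_m^{q/3}\le Ce^{-cm}$. The set where $\omega_m>m^{-2}$ for some $m\ge j$ therefore has volume at most $Ce^{-cj}$, so $\sum_m\omega_m$ has an exponential tail. The one-step growth factors of $\xi_m$ and $\xi'_m$ have ratio $1+O(\omega_m)$, whence

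$$\sup_n\frac{|\xi'_n|}{|\xi_n|}\le C\exp\Big(C\sum_m\omega_m\Big).$$

Letting $\xi'$ run through a basis proves Eq. (8) for small $a$.

Equation (8) controls the directions of an evolved random line. Let $\hat f$ be the map induced on the bundle $\mathbb PE^u$ of unstable directions. Let $\hat\mu_0$ be $\mu$ times the uniform law on directions, and put $\hat\mu_n=\hat f^n_*\hat\mu_0$. Given $x$, the direction under $\hat\mu_n$ has the law $\pi^n_x$ of $e=B_nv/|B_nv|$, with $v$ uniform on the unit sphere. Now $|\xi(e)|\ge|\xi_n(v)|/\|B_n\|$, and the mean of $|\xi_n(v)|^{-a}$ is at most $C|\xi_n|^{-a}$ because $a<1$. A plaque is swept out by flowing boundedly many stable discs. On every plaque we therefore have

$$\int dz\int|\xi\cdot e|^{-a}\,d\pi^n_{(y,z)}(e)\le C\qquad(|\xi|=1,\ n\ge0),\tag{10}$$

where directions are read through $dy$ as unit vectors of $\mathbb R^u$.

Equation (8) also controls the pressure, which we define with the largest stretching factor. We claim that, for small $q>0$,

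$$P(\beta)\equiv\limsup_{t\to\infty}\frac1t\ln\langle\|A_t\|^{1-\beta}\rangle\quad\text{obeys}\quad P(1+q)\le-\lambda_1q+Cq^2.\tag{11}$$

We use a Markov family of cross sections [13]. The return map is coded by a mixing subshift of finite type, on which $\mu$ induces a Gibbs measure $\nu$. Let $\mathcal F_j$ be generated by the symbols of index at least $-j$. The conditional measures given $\mathcal F_0$, flowed onto stable discs, have bounded densities. Conditioning on $\mathcal F_0$ changes the law of the symbols of index at most $-j$ by $O(e^{-cj})$ in total variation.

Let $t_n$ be the time back to the $n$th previous crossing, and put

$$U_n=\ln\|B_{t_n}\|-\lambda_1t_n,\qquad V_n=\ln|\xi_{t_n}|-\lambda_1t_n.$$

The sequence $U_n$ is subadditive with $U_n/n\to0$, so $\nu(U_n)\ge0$. Let $U_{n,j}$ be the analogue of $U_n$ between the crossings $-n$ and $-j$. By Eq. (6), a change of size $O(1)$ makes it depend only on symbols of index at most $-j$. The differences $U_{n,j}-U_{n,j+1}$ are bounded, and summing their conditional expectations gives $\nu(U_n|\mathcal F_0)=\nu(U_n)+O(1)$.

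Equation (8) then gives $\nu(V_n|\mathcal F_0)=\nu(U_n)+O(1)$ for every $\xi$. Applied at crossing $-j$, this yields

$$\nu(V_n|\mathcal F_j)=V_j+\nu(U_{n-j})+O(1).$$

This martingale in $j$ has bounded increments, so the Azuma–Hoeffding inequality gives $\nu(e^{-qU_n})\le C\nu(e^{-qV_n})\le Ce^{Cq^2n}$. Finally, along each orbit, $\ln\|B_t\|-\lambda_1t=U_n+O(1)$ for some $n\le Ct$. Summing over these $n$ proves Eq. (11).

We now come to the main estimate, which says that the late increments $\Delta_m=\Psi_{m+1}-\Psi_m$ average out along most stretched lines. Call an arc $\sigma:I\to M$ *regular* if its tangent lies in the cone, $|\nabla_\theta\sigma'|\le K|\sigma'|^2$, and its length is between $\ell_0/2$ and $\ell_0$. Here $K$ is a large constant and $\ell_0$ a small one. Let $\hat\sigma(\theta)\in\mathbb PE^u$ be the direction of the unstable component of $\sigma'(\theta)$.

We claim that there are $b>0$, independent of small $\mathbf k$, and functions $Y_m\ge0$ on $\mathbb PE^u$ with the following properties. For all $n,m\ge0$,

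$$\int Y_m\,d\hat\mu_n\le Ce^{-bm},\qquad Y_m\le C(1+m)e^{\kappa m},\qquad\|Y_m\|_{C^\alpha}\le Ce^{Cm}.\tag{12}$$

For every regular arc, every interval $J\subset I$, and every weight with $|w|\le1$ and $|w'|\le|\sigma'|$,

$$\Big|\int_Jw\,\Delta_m(\sigma)\,d\theta\Big|\le C\int_I\left[e^{-bm}+Y_m(\hat\sigma)\right]d\theta.\tag{13}$$

By a partition of unity, it suffices to treat $g=e^{-\kappa m}\chi\Delta_m$, with $\chi$ supported well inside one chart. This function is bounded, with Lipschitz constant at most $Ce^{Cm}$. Its Lipschitz constant in $z$ is bounded independently of $m$, because the derivative of $\mathbf r_m-\mathbf r_0$ along $E^{cs}$ is bounded. Mollifying the test function in Eq. (4) gives

$$\Big|\iint g\varphi\,dy\,dz\Big|\le Ce^{-cm}\|\varphi\|_{C^\alpha}.$$

Let $S_R$ be a smooth Fourier cutoff in $y$, obtained by dilation, equal to one for $|\xi|\le R$ and zero for $|\xi|\ge2R$. Averaging $S_Rg$ in $z$ over a distance $1/R$ shows that

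$$|S_Rg|\le CR^{-1}+CR^{\dim M+1}e^{-cm}.$$

This is $O(1/R_0)$ for $R=R_0=e^{c'm}$, if $c'$ is small. Also $|g-S_Rg|\le Ce^{Cm}/R$. Consequently $g=\sum_Rg_R+O(e^{-c'm})$, where $g_R=S_{2R}g-S_Rg$ and $R$ takes $O(1+m)$ values $R_0,2R_0,4R_0,\dots$. Each $g_R$ is bounded, with Lipschitz constants $CR$ in $y$ and $C$ in $z$.

For each $R$, define a length $\ell$ by $R\ell=\ell^{-\alpha/2}$, and introduce the average over a short straight segment,

$$T_R(y,z,e)=\frac1{2\ell}\int_{-\ell}^{\ell}g_R(y+\tau e,z)\,d\tau.\tag{14}$$

Parametrize a regular arc by the arclength $s$ of its $y$-component. Then $y'(s)$ and the weight $w|I|^{-1}d\theta/ds$ have bounded $C^\alpha$ norms. Averaging $g_R$ over shifts of $s$ by at most $\ell$ changes its weighted integral over $J$ by $O(\ell^\alpha)$, including the endpoint terms. Replacing each short piece of arc by the segment in Eq. (14) costs $O(R\ell^{1+\alpha}+\ell)=O(\ell^{\alpha/2})$. These errors sum to $O(e^{-cm})$.

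For small $\kappa$, Eq. (13) therefore holds with $Y_m=e^{\kappa m}\chi^*\sum_R|T_R|$, summed over charts, where $\chi^*$ is a cutoff equal to one within distance $\ell_0$ of the support of $\chi$. The last two bounds in Eq. (12) are immediate.

To prove the first bound, divide $y$-space into cubes $Q$ of side $\ell$. Slide each point $x$ above $Q$ along its unstable leaf to a point $x_0=(y_Q,z_0)$ of the central plaque. Absolute continuity gives $d\mu\le C\,dy\,dz_0$. By Eq. (6), $\pi^n_x\le C(H_{x_0,x})_*\pi^n_{x_0}$, and $H_{x_0,x}$ turns directions by $O(\ell^\alpha)$ in the chart. This changes $T_R$ by $O(R\ell^{1+\alpha})=O(\ell^{\alpha/2})$. Up to that error, the law of $(y,e)$ above $Q$ is dominated by a product measure $C\,dy\,d\pi_Q(e)$, where $\pi_Q=\int\pi^n_{x_0}\,dz_0$ obeys Eq. (10).

Now freeze the argument $z$ of $T_R$ at a value $z_*$. Truncating $g(\cdot,z_*)$ to the concentric cube of side $5\ell$ changes $T_R$ on $Q$ by $O(1/(R\ell))$. For the truncated function, Plancherel's theorem and Eq. (10) give

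$$\iint|T_R|^2\,dy\,d\pi_Q\le C|Q|\sup_{|\xi|\ge R}\int\frac{\sin^2(\ell\xi\cdot e)}{(\ell\xi\cdot e)^2}\,d\pi_Q(e)\le C|Q|(R\ell)^{-a}.\tag{15}$$

The Cauchy–Schwarz inequality and summation over $Q$ yield $\int\chi^*|T_R(y,z_*,e)|\,d\hat\mu_n\le C\ell^{a\alpha/4}$.

To release $z$, use $|T_R(y,z,e)|\le C\rho+\sum_{z_*}|T_R(y,z_*,e)|$, where $z_*$ runs over a $\rho$-net. Taking $\rho$ to be a small power of $\ell$ gives $\int\chi^*|T_R|\,d\hat\mu_n\le CR^{-c}$. Summation over $R\ge R_0$ completes the proof of Eq. (12). The same construction applies to $\Psi_t-\Psi_m$ for each $t\in[m,m+1]$.

We can now construct the cumulative function. By a countable exhaustion, it suffices to consider lines of a fixed length $L$ whose angle with $E^{cs}$ has a fixed positive lower bound. Let $\mathbb E$ denote integration over these lines and over $\theta$. Constants in bounds on $\mathbb E$ may depend on this family. Put $\gamma_n=f^n\circ\gamma$. Since geodesic motion preserves the Liouville measure, the law of $\hat\gamma_n(\theta)$ is at most $C\hat\mu_n$.

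After a bounded time, $\gamma_n'$ lies in the cone. From then on, the ratio $K_n=|\nabla_\theta\gamma_n'|/|\gamma_n'|^2$ obeys $K_{n+1}\le K_n/2+C$. For $n\ge n_0$ we can therefore cut $\gamma_n$ into regular arcs by nested partitions $\mathcal P_n$ of $[0,L]$.

Let $I_n(\theta)$ be the interval of $\mathcal P_n$ containing $\theta$, and let $\mathbb E_n$ be the average over it. Regularity makes $|I_n|$ comparable to $1/|\gamma_n'|$. There is also a constant $\Gamma$, independent of the family of lines, such that

$$\Gamma^{-j}|I_n|\le|I_{n+j}|\le C2^{-j}|I_n|.$$

Summing a geometric series gives $|\partial_\theta(\mathbf r_n-\mathbf r_0)|\le C|\gamma_n'|$ for $n\ge n_0$. Hence $w=e^{-\kappa n}\Psi_n(\gamma)$ is an admissible weight for small $\mathbf k$. Since $\Delta_{n+m}=\Psi_n\cdot\Delta_m\circ f^n$, Eq. (13) gives

$$X_{n,m}\equiv\frac{e^{-\kappa n}}{|I_n|}\sup_{J\subset I_n}\Big|\int_J\Delta_{n+m}(\gamma)\,d\theta\Big|\le Ce^{-bm}+C\,\mathbb E_nY_m(\hat\gamma_n).\tag{16}$$

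Thus $\mathbb EX_{n,m}\le Ce^{-bm}$, while trivially $X_{n,m}\le Ce^{\kappa m}$. For $6\kappa<b$, it follows that $X_n=\sum_mX_{n,m}$ has a fourth moment bounded uniformly in $n$.

Taking $n=n_0$, we see that for almost every line

$$G(\theta)=\lim_{t\to\infty}\int_0^\theta\Psi_t(\gamma)\,d\theta'$$

exists uniformly in $\theta$ along integer times. For intermediate times, apply the same first-moment bound on a net of about $e^{bm/2}$ times in $[m,m+1]$, and use $|\partial_t\Psi_t|\le Ce^{\kappa t}$ between them. The resulting errors are summable. We check below that $G(L)\ne0$ for almost every length, so that $F_{\mathbf k}=G/G(L)$.

The upper bound on the dimension follows by covering, as in Ref. [4]. We have ${\rm diam}\,G(I_n)\le e^{\kappa n}|I_n|(1+X_n)$. For $0<q\le1/2$, averaging over the initial direction gives $\mathbb E|\gamma_n'|^{-q}\le C\langle\|A_n\|^{-q}\rangle$. For $1<\beta\le5/4$, the mean of $\sum_{I\in\mathcal P_n}[{\rm diam}\,G(I)]^\beta$ is therefore at most

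$$e^{\beta\kappa n}\,\mathbb E\left[|I_n|^{\beta-1}(1+X_n)^\beta\right]\le Ce^{\beta\kappa n}\langle\|A_n\|^{-2(\beta-1)}\rangle^{1/2}.$$

Hence, for almost every line,

$$D_{\rm H}\le\beta\qquad\text{whenever}\qquad P(2\beta-1)<-2\beta\kappa.\tag{17}$$

With Eq. (11), this gives $D_{\rm H}\le1+\kappa/\lambda_1+C\kappa^2$.

For the lower bound, let $\mathbf k\ne0$ and $m_0=\lfloor c_0/|\mathbf k|\rfloor$. On an interval $I_n$, the argument of $\Psi_{n+m_0}(\gamma)$ varies by at most $C|\mathbf k|(1+m_0)$. This is less than one radian if $c_0$ is small. The integral of $\Psi_{n+m_0}(\gamma)$ over any $J\subset I_n$ then has modulus at least $e^{\kappa n}|J|/2$.

Put $\delta=e^{-bm_0/2}$, and let $j$ be the largest integer with $\Gamma^{-j-1}\ge4\delta$. We call the time $n$ *bad* for $\theta$ if $\sum_{m\ge m_0}X_{n,m}>\delta$, or if $I_{n+1+j}(\theta)$ shares an endpoint with $I_{n+1}(\theta)$. If $n$ is not bad, every $\theta'\in I_n(\theta)\setminus I_{n+1}(\theta)$ is at distance at least $4\delta|I_n|$ from $\theta$, and so

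$$|G(\theta')-G(\theta)|\ge e^{\kappa n}\left(\tfrac12|\theta'-\theta|-\delta|I_n|\right)\ge\delta e^{\kappa n}|I_n|.\tag{18}$$

To show that bad times are rare, we use an elementary law of large numbers. Suppose that $0\le h_n\le Cn^{1/8}$, and that $h_n$ oscillates by $O(n^{-2})$ on the intervals of $\mathcal P_{n+j_n}$, where $j_n=O(\ln n)$. The differences $\mathbb E_{n+j_n}h_n-\mathbb E_nh_n$ at times $n$ and $n'\ge n+j_n$ are orthogonal. Hence $\sum_{n\le N}(h_n-\mathbb E_nh_n)$ has second moment $O(N^{5/4}\ln N)$. By the Borel–Cantelli lemma, this sum is almost surely $o(N)$ along $N=2^i$. For nonnegative terms, restricting to these $N$ loses at most a factor two in upper averages.

Apply this first to the indicator of the endpoint condition, whose conditional mean is at most $C2^{-j}$. That condition thus holds on a set of times of upper density at most $C2^{-j}$.

Next apply it to

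$$h_n=\sum_{m_0\le m\le(3/b)\ln n}Y_m(\hat\gamma_n),$$

which qualifies by Eq. (12) when $\kappa$ is small. By Oseledets' theorem, $\hat\gamma_n$ almost surely approaches $E_1(\gamma_n)$ exponentially fast. The Hölder bound in Eq. (12) allows us to substitute one for the other in $h_n$, with an error tending to zero. For the same reason, $\hat\mu_n$ converges weakly to the lift $\hat\mu_\infty$ of $\mu$ to the graph of $E_1$. This measure is ergodic for $\hat f$, and $\int Y_m\,d\hat\mu_\infty\le Ce^{-bm}$.

Birkhoff's theorem now bounds the upper time average of $h_n$, and hence that of $\mathbb E_nh_n$, by $C\delta^2$. The terms $X_{n,m}$ with $m>(3/b)\ln n$ have total mean $O(n^{-3})$, so their sum tends to zero almost surely. By Eq. (16) and Markov's inequality, the bad times therefore have upper density at most

$$\varepsilon=C(\delta+2^{-j})\le Ce^{-c/|\mathbf k|}$$

for almost every line and almost every $\theta$. These constants do not depend on the family of lines.

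Fix such a line. Since $n^{-1}\ln|\gamma_n'|\to\lambda_1$ almost everywhere, almost all of $[0,L]$ is covered by countably many sets $S$ with the following property. For a constant $C_S$ and all $\theta\in S$, at most $2\varepsilon n+C_S$ times before $n$ are bad, and

$$C_S^{-1}e^{-(\lambda_1+\varepsilon)n}\le|I_n|\le C_Se^{-(\lambda_1-\varepsilon)n}.$$

Let $O\subset\mathbb C$ have diameter less than $C_S^{-1}\delta e^{-(\lambda_1-\kappa+\varepsilon)n}$. Consider the tree of partition intervals that meet $S\cap G^{-1}(O)$, down to level $n$. By Eq. (18), the path of any point of this set can branch only at times that are bad for that point. Each vertex has at most $\Gamma$ children, so the tree has at most a constant times $\Gamma^{2\varepsilon n}$ leaves. The length of $S\cap G^{-1}(O)$ is thus at most a constant times $e^{-(\lambda_1-C\varepsilon)n}$. The mass distribution principle, applied to the image of Lebesgue measure on $S$, gives

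$$D_{\rm H}\ge\frac{\lambda_1-C\varepsilon}{\lambda_1-\kappa+\varepsilon}\ge\frac{\lambda_1}{\lambda_1+{\rm Re}\,s_{\mathbf k}}-Ce^{-c/|\mathbf k|}.\tag{19}$$

This bound holds on every subinterval. The same estimate shows that $G^{-1}(0)$ has length zero, so the denominator $G(L)$ is nonzero for almost every length.

Equations (2), (11), (17) and (19) prove Eq. (7). In particular, for a unit vector $\mathbf n$,

$$\mathbf n\cdot\mathcal D\mathbf n=\lambda_1\lim_{k\to0}\frac{D_{\rm H}(k\mathbf n)-1}{k^2}\tag{20}$$

for almost every transversal line, along any prescribed sequence $k\to0$. With two degrees of freedom, the positive exponent equals the Kolmogorov–Sinai entropy, and the relation of Ref. [4] could be read in terms of either. Equation (20) shows that the largest exponent is the quantity that generalizes.

As a first example, consider free motion on a periodic cover of a closed manifold of dimension $u+1\ge2$, with sectional curvatures in $(-4,-1]$. This Hamiltonian system has $u+1$ degrees of freedom. The components of $\mathbf v$ are the closed one-forms defining the cover, evaluated on the velocity. Such covers exist in every dimension [14]. The flow is mixing, and comparison of Jacobi fields gives (B).

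For (A), we use the fact that geodesic flows are contact flows. There is a Hilbert space of distributions of finite order, containing $C^\infty(M)$, on which multiplication by smooth functions is bounded. The flow acts on it as a strongly continuous group that converges exponentially in norm to the projection on constants [15]. Adding $i\mathbf k\cdot\mathbf v$ to the generator is a bounded analytic perturbation. For small $\mathbf k$, the perturbed group thus has a simple leading eigenvalue $e^{s_{\mathbf k}t}$, with $s_{\mathbf k}$ analytic and with a uniform gap. Applying it to the constant function gives Eq. (4). Since $s_{-\mathbf k}=\overline{s_{\mathbf k}}$, the real part is even, which gives Eq. (2).

For (C), we use Mitsutani's theorem [16]. In a $C^2$-open and $C^\infty$-dense set of these metrics, the Lyapunov spectrum is simple and $A_t$ is pinching and twisting. In particular, there is a periodic point $p$, of period $\tau$, at which the eigenvalues of $A_\tau(p)$ have distinct moduli. There is also a homoclinic point $p'$ such that $H_{p,p'}$, followed by parallel transport back to $p$, has no zero entry in the eigenbasis. We deduce (C) by an argument in the spirit of Ref. [9].

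Suppose that a nonzero parallel covector annihilates $E_1$ on a set of positive volume in a disc $W$. Cover $f^{-n}W$ by stable discs as before. Their images under $f^n$ shrink to points, with bounded overlap and distortion, so the set fills almost all of one of them when $n$ is large. The compactness argument used for Eq. (8) then produces a disc on which a nonzero parallel covector annihilates $E_1$ almost everywhere.

The backward images of this disc have the same property, and by mixing they approximate every compact piece of the stable leaf of $p$. Passing to the limit again, we find such a covector on that whole leaf. These covectors form a subspace invariant under the return map, which therefore contains a dual eigenvector $\xi$.

For almost every $x$ on the leaf, $x_n=\phi_{n\tau}x$ tends to $p$, and $E_1(x_n)$ tends to an eigenline $V$ of $A_\tau(p)$. Slide the $x_n$ along unstable leaves to points $x_n'\to p'$ in the weak stable leaf of $p'$. By absolute continuity, we can choose $x$ so that $\xi$ annihilates every $E_1(x_n')=H_{x_n,x_n'}E_1(x_n)$. In the limit, $\xi(H_{p,p'}V)=0$. This is a zero entry, a contradiction. Equation (7) therefore holds for this open and dense set of metrics.

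As a second example, take constant curvature $-1$ in any dimension. All positive exponents equal one, so (C) fails for $u\ge2$. However, (C) was used only for Eqs. (10) and (11) and for the ergodic averages along $\hat\gamma_n$. Here $A_t$ is $e^t$ times an isometry, so $\hat\mu_n=\hat\mu_0$. Equation (10) is then immediate, $P(\beta)=1-\beta$, and $\hat\mu_0$ is itself ergodic by Moore's theorem [17]. Equations (17) and (19) become

$$\frac1{1+{\rm Re}\,s_{\mathbf k}}-Ce^{-c/|\mathbf k|}\le D_{\rm H}(\mathbf k)\le\frac1{1+{\rm Re}\,s_{\mathbf k}}.\tag{21}$$

In this case the pressure equation of Ref. [4] holds to all orders in $\mathbf k$.

Assumption (C) cannot simply be omitted. The proof applies equally to Anosov diffeomorphisms, with sums in place of time integrals, and (A) then follows from the spectral gap of Ref. [18]. Take a product of two cat maps with exponents $\lambda_2<\lambda_1<2\lambda_2$, for instance those of traces three and four. Let $\mathbf v$ depend only on the slower factor, with $\mathcal D\ne0$. Both (A) and (B) hold. The cumulative function along a straight line is that of the slower factor along the projected line. Equation (7), applied to that factor, gives $\lambda_2$ in place of $\lambda_1$.

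To conclude, the long-wavelength relation between diffusion and the fractal dimension of its modes holds with any number of degrees of freedom under (A)–(C), and only the largest Lyapunov exponent enters it. The proof gives both the existence of the modes along lines and matching bounds on their dimension through order $\mathbf k^2$. We have not proved the exact pressure equation at fixed $\mathbf k$ when there are several unstable directions. Systems without bunching, and systems with collisions such as hard-ball fluids, also remain outside the present argument.
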